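\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\newcommand{\Piv}{\operatorname{Piv}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Optimal Evolving 4-Threshold Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evolving $k$-threshold scheme shares a secret among an unbounded sequence of participants, so that any $k$ of them recover it and fewer learn nothing.
Let $C_k^*$ be the infimum of the constants $C$ for which the $t$-th share can be limited to $(C+o(1))\log t$ bits.
It is known that $C_2^*=C_3^*=1$, whereas for $k\ge4$ the published range is $1\le C_k^*\le k-1$.
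In this paper, we settle the first open case by proving $C_4^*=1$.
We construct an evolving $4$-threshold scheme with perfect correctness and perfect secrecy whose $t$-th share has $\log t+O(\sqrt{\log t}\,(\log\log t)^2)$ bits.
The participants are labeled by points of an affine space.
A random triangular map gives a coalition one key for each dimension of its affine span, and short additional tags certify the points that the dimension fails to count.
As a result, a single share of $(1+o(1))\log n$ bits serves the thresholds $2$, $3$ and $4$ among $n$ participants.
We also obtain $C_k^*\le\lfloor (k-1)/2\rfloor$ for every $k\ge4$. The exact value for $k\ge5$ remains open.
\end{abstract}

\section{Introduction}\label{sec_intro}
Threshold secret sharing~\cite{Shamir,Blakley} splits a secret among $n$ participants in such a way that any $k$ shares determine it and any $k-1$ shares are independent of it.
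When $n$ is known to the dealer, the share size is well understood.
Shamir's scheme uses about $\log n$ bits per share for a short secret, and for $1<k<n$ this is optimal up to an additive constant even if the secret is one bit~\cite{KN,BGK}.

For groups whose final size cannot be bounded in advance, Komargodski, Naor, and Yogev~\cite{KNY} introduced evolving secret sharing.
Participants arrive one at a time, and a share is never changed after it has been issued.
The model has since been studied for growing thresholds~\cite{KP,FGV}, for general access structures~\cite{Mazor}, and under computational assumptions~\cite{FV}.

We study the basic problem of~\cite{KNY}, in which the threshold $k\ge2$ is fixed.
The participants are indexed by $\mathbb N=\{1,2,\ldots\}$, and the secret is a string $s\in\{0,1\}^\ell$.
When participant $t$ arrives, the dealer samples a share $Z_t\in\{0,1\}^{\sigma(t)}$, which may depend on $s$ and on all earlier random choices.
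Such a procedure $\mathcal S$ is an \emph{evolving $k$-threshold scheme} with share size $\sigma$ if, for every finite $T\subset\mathbb N$, the shares $(Z_t)_{t\in T}$ determine $s$ with probability one when $|T|\ge k$, and have the same distribution for all $s$ when $|T|<k$.
The \emph{leading constant} of $\mathcal S$ and the \emph{optimal leading constant} are
\begin{equation}\label{eq:const}
C_{\mathcal S}\triangleq\limsup_{t\to\infty}\frac{\sigma(t)}{\log t},
\qquad
C_k^*\triangleq\inf_{\mathcal S}C_{\mathcal S},
\end{equation}
where the infimum is over all evolving $k$-threshold schemes for one-bit secrets.
We call $\mathcal S$ \emph{optimal} if $C_{\mathcal S}=C_k^*$.

Two approaches to this problem are relevant here.
\begin{enumerate}
\item \emph{Schemes based on generations}: The participants are divided into finite groups of growing size. Conventional schemes are used inside each group, and an auxiliary evolving scheme connects the groups. This approach is taken in~\cite{KNY,DDD,CCL}.
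\item \emph{Schemes based on prefix codes}: Participant $t$ is identified with a codeword of a prefix code for the integers, such as one of Elias's codes~\cite{Elias}, and the share is computed from that codeword. This approach is taken for $k=2$ in~\cite{KNY,OK} and for all $k$ in~\cite{Cheng}.
\end{enumerate}
It was shown in~\cite{KNY} that $1\le C_k^*\le k-1$, so that $C_2^*=1$.
The lower bound holds because the share sizes must obey a Kraft inequality.
Cheng \emph{et al.}~\cite{Cheng} reduced the lower-order terms of the upper bound, but their leading constant is again $k-1$.
For $k=3$, D'Arco, De Prisco, and De Santis~\cite{DDD} proposed a scheme with a leading constant below $2$.
Cheng, Cao, and Lin~\cite{CCL} reported a flaw in its secrecy, repaired it, and obtained $C_3^*=1$.
They asked whether the share size can also be reduced for $k\ge4$.
To the best of our knowledge, the published range for these thresholds is still $1\le C_k^*\le k-1$; in particular, $1\le C_4^*\le3$.

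In this paper, we determine $C_4^*$.
The factor $k-1$ in~\cite{KNY} arises because each generation runs a separate Shamir scheme for each of the thresholds $2,\ldots,k$, and each of them costs about $\log t$ bits.
Since no single threshold can be made cheaper, the same bits must be used for several thresholds.
We achieve this by classifying a coalition according to the dimension of the affine span of its labels.
One long share certifies the dimension, whatever its value.
With at most four participants, only three configurations are not counted correctly by the dimension: three collinear points, four points spanning a plane, and four collinear points.
Each of them can be certified with $o(\log t)$ further bits.
Our contributions are the following.
\begin{enumerate}
\item We introduce the \emph{pivot scheme}, whose shares are exactly as long as the labels and which gives a coalition one key per dimension of its affine span. We also introduce \emph{degree tests}, which use these keys to turn a polynomial dependency among the labels into a secret.
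\item We combine the two tools into a scheme for $n$ participants that shares three short secrets with thresholds $2$, $3$ and $4$, using $(1+o(1))\log n$ bits per share in total.
\item We construct an evolving $4$-threshold scheme with share size $\log t+O(\sqrt{\log t}\,(\log\log t)^2)$ for every fixed secret length, and hence prove $C_4^*=1$. For all $k\ge4$, we obtain $C_k^*\le\lfloor(k-1)/2\rfloor$. We do not determine $C_k^*$ for $k\ge5$.
\end{enumerate}

Section~\ref{sec_pre} fixes the notation and states the earlier results that we use.
Section~\ref{sec_tools} develops the pivot scheme and the degree tests.
Section~\ref{sec_main} builds the optimal evolving $4$-threshold scheme from them, and Section~\ref{sec_con} concludes.

\section{Preliminaries}\label{sec_pre}
This section collects the definitions and the two known results on which the paper relies.
The symbols used most often are listed in Table~\ref{tab:notation}.

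\begin{table}[!ht]
\centering
\caption{Frequently used symbols}\label{tab:notation}
\begin{tabular}{c|l|c}
\hline\hline
Notation & Description & Definition\\
\hline\hline
$\sigma(t)$ & The size of the $t$-th share in bits & Section~\ref{sec_intro}\\
\hline
$C_k^*$ & The optimal leading constant for threshold $k$ & Eq.~\eqref{eq:const}\\
\hline
$D=2^h$ & The number of positions in a label & Section~\ref{sec_pre}\\
\hline
$F$, $K$ & The field with $2^b$ elements and its extension of degree $w$ & Section~\ref{sec_pre}\\
\hline
$d[i]$ & The $i$-th binary digit of the position $d$ & Section~\ref{sec_pre}\\
\hline
$\mathcal F_g(T)$ & The functions on $T$ given by polynomials of degree at most $g$ & Section~\ref{sec_pre}\\
\hline
$\Piv(T)$ & The set of pivots of $T$ & Definition~\ref{def:pivot}\\
\hline
$\varphi_{g,e}$ & The test polynomials of degree $g$ & Eq.~\eqref{eq:phi}\\
\hline
$a_d$, $R(x)$ & The key of position $d$ and the pivot share of label $x$ & Construction~\ref{con:pivot}\\
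\hline
$M_d$, $Y_\iota(x)$ & The hints of position $d$ and a tag of label $x$ & Construction~\ref{con:test}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Notations}
All logarithms are to base $2$.
Let $h$, $b$ and $w$ be positive integers with $b\ge h+1$, and let $D\triangleq2^h$.
The integers $0,1,\ldots,D-1$ are called \emph{positions}, and $d[1],\ldots,d[h]$ are the binary digits of the position $d$.
Let $F$ be the field with $2^b$ elements, which we identify with $\{0,1\}^b$.
Let $\omega$ be a primitive element of $F$; its order is $2^b-1\ge2D-1$.
Let $K$ be the extension of $F$ of degree $w$.

A \emph{label} is a vector $x=(x_0,\ldots,x_{D-1})\in K^D$, and $X_d$ denotes the coordinate function $x\mapsto x_d$.
For a nonempty set $T$ of labels, $K^T$ is the space of all functions from $T$ to $K$.
Its subspace $\mathcal F_g(T)$ consists of the restrictions of the polynomials in $K[X_0,\ldots,X_{D-1}]$ of total degree at most $g$.
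For $\lambda\in K^T$ and a function $f$ defined on $T$, let
\[
\langle\lambda,f\rangle\triangleq\sum_{x\in T}\lambda(x)f(x).
\]
We say that $\lambda$ \emph{annihilates} a set of functions if $\langle\lambda,f\rangle=0$ for each $f$ in the set.
If $f$ lies outside a subspace of $K^T$, then some $\lambda$ annihilates the subspace and satisfies $\langle\lambda,f\rangle=1$.

Inside one generation, we need the following form of multi-secret sharing (cf.~\cite{Blundo}).
\begin{definition}\label{def:multi}
Let $J$ be a finite set of integers greater than $1$.
A \emph{$J$-threshold scheme} distributes secrets $(s_j)_{j\in J}$ among finitely many participants so that, for every set $T$ of participants,
\begin{enumerate}
\item[$(1)$] the shares of $T$ determine every $s_j$ with $j\le|T|$;
\item[$(2)$] the distribution of the shares of $T$ depends only on the secrets $s_j$ with $j\le|T|$.
\end{enumerate}
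\end{definition}
If $J$ and $J'$ are disjoint, then running a $J$-threshold scheme and a $J'$-threshold scheme independently gives a $(J\cup J')$-threshold scheme, and the share sizes add.

\subsection{Conventions and some results for evolving schemes}
The labels of the participants are public and are not counted as part of the shares.
In asymptotic statements, $k$ and $\ell$ are fixed and $t\to\infty$.
Random choices are uniform and independent unless a constraint is stated.

We use the following scheme as the auxiliary scheme that connects the generations.
\begin{theorem}\cite{Cheng}\label{thm:base}
For all $k\ge2$ and $\ell\ge1$, there is an evolving $k$-threshold scheme for $\ell$-bit secrets whose $t$-th share has
\[
(k-1)\lfloor\log t\rfloor+2(k-1)\big\lfloor\log(\lfloor\log t\rfloor+1)\big\rfloor+\ell
\]
bits. This is at most $3(k-1)\log t+\ell$.
\end{theorem}

The lower bound is the argument of Kilian and Nisan~\cite{KN}, which was applied to evolving schemes in~\cite{KNY}.
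Its short proof is recalled in Appendix~\ref{app:lower}.
\begin{theorem}\cite{KN,KNY}\label{thm:lower}
For all $k\ge2$ and $\ell\ge1$, the share size of an evolving $k$-threshold scheme satisfies
\[
\sum_{t=k-1}^{\infty}2^{-\sigma(t)}\le1 .
\]
In particular, $\sigma(t)>\log t$ for infinitely many $t$, and $C_k^*\ge1$.
\end{theorem}

\section{Pivots and Degree Tests}\label{sec_tools}
We first describe the geometry of small sets of labels.
We then give the two components that allow a coalition to certify this geometry.

\subsection{Pivots of a set of labels}
Throughout this section, $T$ is a nonempty subset of $K^D$.
\begin{definition}\label{def:pivot}
A position $p$ is a \emph{pivot} of $T$ if, as a function on $T$, $X_p$ is not a $K$-linear combination of $1,X_0,\ldots,X_{p-1}$.
The set of pivots of $T$ is denoted by $\Piv(T)$.
\end{definition}
The number of pivots is the dimension of the affine span of $T$. We need the following elementary facts.

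\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[$(1)$] On $T$, each $X_d$ is a linear combination of $1$ and the functions $X_p$ with $p\in\Piv(T)$ and $p\le d$.
\item[$(2)$] $|\Piv(T)|\le|T|-1$, with equality if and only if $\mathcal F_1(T)=K^T$. If $|T|\ge2$, then $T$ has a pivot.
\item[$(3)$] $\mathcal F_{|T|-1}(T)=K^T$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[$(1)$] This follows from Definition~\ref{def:pivot} by induction on $d$.
\item[$(2)$] By Definition~\ref{def:pivot} and $(1)$, the functions $1$ and $X_p$, $p\in\Piv(T)$, form a basis of $\mathcal F_1(T)$, and $K^T$ has dimension $|T|$. If there is no pivot, then all coordinates are constant on $T$, so $|T|=1$.
\item[$(3)$] Fix $x\in T$. For each $x'\in T\setminus\{x\}$, choose an affine function that equals $1$ at $x$ and $0$ at $x'$. The product of these $|T|-1$ functions is the indicator function of $x$ on $T$.
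\end{enumerate}
\end{proof}

Let $E\triangleq\{0,1,\ldots,2D-2\}$. For $e\in E$, define the \emph{test polynomials}
\begin{equation}\label{eq:phi}
\varphi_{2,e}\triangleq\sum_{\substack{0\le d\le d'<D\\ d+d'=e}}X_dX_{d'},
\qquad
\varphi_{3,e}\triangleq
\begin{cases}
X_{e/2}^3, & \text{if $e$ is even,}\\
0, & \text{if $e$ is odd.}
\end{cases}
\end{equation}

\begin{definition}\label{def:detect}
Let $g\in\{2,3\}$. The set $T$ is \emph{$g$-detectable} if there are $\lambda\in K^T$ and pivots $p,p'$ of $T$, possibly equal, such that $\lambda$ annihilates $\mathcal F_{g-1}(T)$ and $\langle\lambda,\varphi_{g,p+p'}\rangle\ne0$.
\end{definition}
The index $p+p'$ matters: it lets the pivots identify a test polynomial on which $\lambda$ does not vanish.
The next lemma covers the three degenerate configurations of at most four points.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item[$(1)$] If $|\Piv(T)|\le2$ and $|T|\ge|\Piv(T)|+2$, then $T$ is $2$-detectable.
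\item[$(2)$] If $|\Piv(T)|=1$ and $|T|=4$, then $T$ is $3$-detectable.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[$(1)$] By Lemma~\ref{lem:basic}$(2)$, $\mathcal F_1(T)\ne K^T$.
If $\mathcal F_2(T)=\mathcal F_1(T)$, then $\mathcal F_1(T)$ is closed under multiplication, so $\mathcal F_g(T)=\mathcal F_1(T)$ for all $g\ge1$. This contradicts Lemma~\ref{lem:basic}$(3)$.
Hence some $\lambda$ annihilates $\mathcal F_1(T)$ but not $\mathcal F_2(T)$.

By Lemma~\ref{lem:basic}$(1)$, $\mathcal F_2(T)$ is spanned by $\mathcal F_1(T)$ and the products of two pivot coordinates.
We may therefore choose pivots $p\le p'$ with $\langle\lambda,X_pX_{p'}\rangle\ne0$ and with $e\triangleq p+p'$ as small as possible.

Let $d\le d'$ be any other pair of positions with $d+d'=e$.
Since $T$ has at most two pivots, an unordered pair of pivots is determined by its sum. Thus $d$ and $d'$ are not both pivots.
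Expanding $X_d$ and $X_{d'}$ by Lemma~\ref{lem:basic}$(1)$ writes $X_dX_{d'}$ as a linear combination of an element of $\mathcal F_1(T)$ and products $X_qX_{q'}$, where $q\le d$ and $q'\le d'$ are pivots and at least one inequality is strict.
Then $q+q'<e$, and the minimality of $e$ gives $\langle\lambda,X_dX_{d'}\rangle=0$. Therefore
\[
\langle\lambda,\varphi_{2,e}\rangle=\langle\lambda,X_pX_{p'}\rangle\ne0 .
\]
\item[$(2)$] Let $p$ be the only pivot. On $T$, every coordinate is an affine function of $X_p$.
Hence $X_p$ takes four distinct values, and $\mathcal F_2(T)$ is spanned by $1$, $X_p$ and $X_p^2$.
A Vandermonde matrix on distinct points is nonsingular, so $\varphi_{3,2p}=X_p^3$ does not lie in $\mathcal F_2(T)$. The required $\lambda$ exists, with $p'=p$.
\end{enumerate}
\end{proof}

\subsection{The pivot scheme}
The first component attaches a key to each position and releases it exactly to the coalitions for which that position is a pivot.
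It is a linear analogue of the prefix-code scheme of~\cite{KNY}, in which two participants read the secret at the first position where their codewords differ.
Secret sharing for a single threshold on the dimension can also be obtained from rank-metric codes~\cite{DBFH}; here we need all dimensions at once.

\begin{construction}\label{con:pivot}
Given keys $a_0,\ldots,a_{D-1}\in K$, choose $\mu_d\in K$ and $\mu_{d,d'}\in K$ at random for all positions $d$ and $d'<d$.
The \emph{pivot share} of a label $x$ is $R(x)=(R_0(x),\ldots,R_{D-1}(x))\in K^D$, where
\[
R_d(x)\triangleq a_dx_d+\mu_d+\sum_{d'<d}\mu_{d,d'}x_{d'} .
\]
\end{construction}

\begin{lemma}\label{lem:pivot}
The pivot shares $(R(x))_{x\in T}$ determine the keys $(a_p)_{p\in\Piv(T)}$, and their distribution depends only on these keys.
\end{lemma}
\begin{proof}
Let $V_d\subseteq K^T$ be the span of $1,X_0,\ldots,X_{d-1}$.
As a function on $T$, $R_d$ is uniformly distributed on the coset $a_dX_d+V_d$, independently for different $d$.
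If $d$ is not a pivot, then this coset is $V_d$ for every value of $a_d$.
If $d$ is a pivot, choose $\lambda$ that annihilates $V_d$ and satisfies $\langle\lambda,X_d\rangle=1$. Then $\langle\lambda,R_d\rangle=a_d$.
\end{proof}

\subsection{Degree tests}
The second component releases a value $u\in F$ to the $g$-detectable sets.
It produces \emph{tags}, which are given to the participants, and \emph{hints}, which will be placed inside the keys of the pivot scheme.

\begin{construction}\label{con:test}
Let $g\in\{2,3\}$ and $u\in F$. The degree test $\mathsf{Test}_g(u)$ is defined as follows.
Choose $u_1,\ldots,u_h\in F$ at random subject to $u_1+\cdots+u_h=u$.
For each index $\iota=(i,\beta,\beta')\in\{1,\ldots,h\}\times\{0,1\}^2$, carry out the following steps with fresh randomness.
\begin{enumerate}
\item Choose $(\theta_e)_{e\in E}\in F^E$ at random subject to $\sum_{e\in E}\theta_e=u_i$. Choose $(\rho_e)_{e\in E}\in F^E$ and a polynomial $G\in K[X_0,\ldots,X_{D-1}]$ of total degree at most $g-1$ at random.
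\item Give each label $x$ the tag
\[
Y_\iota(x)\triangleq G(x)+\sum_{e\in E}\theta_e\varphi_{g,e}(x)\in K .
\]
\item Give each position $d$ with $d[i]=\beta$ the \emph{left hint} $(\theta_e\omega^{e-d}+\rho_e)_{e\in E}$, and give each position $d$ with $d[i]=\beta'$ the \emph{right hint} $(\theta_e\omega^{d}+\rho_e)_{e\in E}$.
\end{enumerate}
Let $M_d$ be the list of all hints of position $d$.
The \emph{view} of $T$ consists of the lists $M_p$ for $p\in\Piv(T)$ and all tags of the labels in $T$.
\end{construction}
Each label receives $4h$ tags. For each $i$, a position receives two left hints and two right hints, so $M_d$ consists of $4h(2D-1)$ elements of $F$.
Two features of the construction deserve an explanation.

\textbf{The role of the two fields.}
The mask $G$ has coefficients in the large field $K$, so it hides a tag completely. It is never disclosed, because a dependency $\lambda$ removes it.
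The coefficients $\theta_e$ must be disclosed, except for one of them. They lie in the small field $F$, which keeps the hints short enough to fit into one key.

\textbf{The role of the hints.}
A left hint of $p$ and a right hint of $p'$ disclose $\theta_e$ exactly when $e\ne p+p'$. This is the standard conditional disclosure of secrets~\cite{GIKM} for the inequality predicate.
A set with two pivots could form several such pairs and learn every $\theta_e$.
The repetition over the binary digits prevents this for at least one $i$, in the manner of secret sharing from perfect hash families~\cite{BBDW}.

\begin{lemma}\label{lem:test}
Consider $\mathsf{Test}_g(u)$.
\begin{enumerate}
\item[$(1)$] If $T$ is $g$-detectable, then the view of $T$ determines $u$.
\item[$(2)$] If $|\Piv(T)|\le2$ and $\mathcal F_{g-1}(T)=K^T$, then the distribution of the view of $T$ does not depend on $u$.
\end{enumerate}
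\end{lemma}
\begin{proof}
\begin{enumerate}
\item[$(1)$] Let $\lambda$, $p$ and $p'$ be as in Definition~\ref{def:detect}, and let $e^*\triangleq p+p'$.
Fix $i$ and take $\iota=(i,p[i],p'[i])$.
For this index, the view contains the left hint of $p$ and the right hint of $p'$. The difference of their $e$-th entries is
\[
\theta_e\big(\omega^{e-p}-\omega^{p'}\big).
\]
If $e\ne e^*$, then $0<|e-p-p'|\le2D-2$, which is less than the order of $\omega$. The second factor is then nonzero, and $\theta_e$ is determined.
Since $\lambda$ annihilates $G$, the tags give
\[
\langle\lambda,Y_\iota\rangle=\theta_{e^*}\langle\lambda,\varphi_{g,e^*}\rangle+\sum_{e\ne e^*}\theta_e\langle\lambda,\varphi_{g,e}\rangle .
\]
As $\langle\lambda,\varphi_{g,e^*}\rangle\ne0$, the remaining coefficient $\theta_{e^*}$ is determined too.
Thus the view determines $u_i=\sum_e\theta_e$ for every $i$, and hence $u$.

\item[$(2)$] Fix $c\in F$. We give a translation of the random choices that changes $u$ into $u+c$ and leaves the view unchanged.

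If $T$ has two pivots, let $i$ be a binary digit in which they differ; otherwise let $i=1$. Replace $u_i$ by $u_i+c$.
Consider each of the four indices $\iota=(i,\beta,\beta')$ with this $i$.
By the choice of $i$, the view contains at most one left hint and at most one right hint for $\iota$.
Let $p$ and $p'$ be the respective positions, taking the position $0$ if the hint is absent, and let $e^*\triangleq p+p'$.
Since $\mathcal F_{g-1}(T)=K^T$, we can fix a polynomial $G^*$ of degree at most $g-1$ that agrees with $\varphi_{g,e^*}$ on $T$.
For the index $\iota$, make the replacements
\[
\theta_{e^*}\mapsto\theta_{e^*}+c,\qquad
\rho_{e^*}\mapsto\rho_{e^*}-c\,\omega^{p'},\qquad
G\mapsto G-c\,G^* .
\]
The tags of $T$ are unchanged by the choice of $G^*$.
The left hint of $p$ and the right hint of $p'$ are unchanged because $e^*-p=p'$.
The sum of the $\theta_e$ becomes $u_i+c$, as required.

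This translation maps the admissible random choices for $u$ bijectively onto those for $u+c$. Both are uniformly distributed, so the two views have the same distribution.
\end{enumerate}
\end{proof}

\section{The Optimal Evolving 4-Threshold Scheme}\label{sec_main}
We now assemble a $\{2,3,4\}$-threshold scheme, choose its parameters, and use it inside each generation of an evolving scheme.

\subsection{Three thresholds in one share}
For $y\in F$ and $j\in\{2,3\}$, let $\mathsf{Sh}_j(y)$ denote Shamir's scheme among the positions.
That is, position $d$ receives $f(\omega^d)$, where $f$ is a random polynomial over $F$ of degree less than $j$ with $f(0)=y$.
The points $\omega^d$ are distinct and nonzero. Hence any $j$ positions determine $y$, and the shares of fewer positions have a distribution that does not depend on $y$.

\begin{construction}\label{con:three}
Assume that $w\ge24hD$, and let $s_2,s_3,s_4\in F$ be the secrets.
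\begin{enumerate}
\item Choose $s',s''\in F$ at random subject to $s'+s''=s_4$.
\item Run the following six components with independent randomness:
\[
\mathsf{Sh}_2(s_3),\quad \mathsf{Test}_2(s_3),\quad
\mathsf{Sh}_3(s_4),\quad \mathsf{Sh}_2(s'),\quad \mathsf{Test}_2(s''),\quad \mathsf{Test}_3(s_4).
\]
\item For each position $d$, list $s_2$, the three Shamir shares of $d$, and the three lists $M_d$. This gives $4+12h(2D-1)\le24hD\le w$ elements of $F$. Pad them with zeros, and let $a_d\in K$ be the element with these coordinates in a fixed basis of $K$ over $F$.
\item Run Construction~\ref{con:pivot} with the keys $a_d$. The participant with label $x$ receives $R(x)$ and its $12h$ tags.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:three}
Construction~\ref{con:three} is a $\{2,3,4\}$-threshold scheme for $2^{bwD}$ participants and $b$-bit secrets. Each share has $(D+12h)bw$ bits.
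\end{theorem}
\begin{proof}
There are $|K|^D=2^{bwD}$ labels, and a share consists of $D+12h$ elements of $K$.
We verify the two conditions of Definition~\ref{def:multi}.

\emph{Recovery.}
It suffices to show that a set $T$ of size $j\in\{2,3,4\}$ recovers $s_j$.
By Lemma~\ref{lem:pivot}, $T$ obtains the keys of its pivots. It therefore has the Shamir shares of its pivots and its view in each of the three tests.
By Lemma~\ref{lem:basic}$(2)$, $1\le|\Piv(T)|\le|T|-1$, which leaves the six cases in Table~\ref{tab:cases}.
In each case that uses a test, Lemma~\ref{lem:detect} shows that $T$ is detectable, and Lemma~\ref{lem:test}$(1)$ gives the input of the test.

\begin{table}[!ht]
\centering
\caption{How a set $T$ recovers $s_{|T|}$}\label{tab:cases}
\begin{tabular}{c|c|l|l}
\hline\hline
$|T|$ & $|\Piv(T)|$ & Affine span & Source of the secret\\
\hline\hline
2 & 1 & line & the key of the pivot\\
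\hline
3 & 2 & plane & $\mathsf{Sh}_2(s_3)$\\
3 & 1 & line & $\mathsf{Test}_2(s_3)$\\
\hline
4 & 3 & three-dimensional & $\mathsf{Sh}_3(s_4)$\\
4 & 2 & plane & $\mathsf{Sh}_2(s')$ and $\mathsf{Test}_2(s'')$\\
4 & 1 & line & $\mathsf{Test}_3(s_4)$\\
\hline\hline
\end{tabular}
\end{table}

\emph{Secrecy.}
There is nothing to prove if $T$ is empty or $|T|\ge4$.
Condition on all random choices in Steps 1) and 2).
By Lemma~\ref{lem:pivot}, the conditional distribution of the pivot shares of $T$ depends only on the keys of its pivots.
Hence it is enough to consider the \emph{reduced view} of $T$. It consists of $s_2$ if $T$ has a pivot, the Shamir shares of the pivots, and the three views in the tests.
Given $(s',s'')$, the six components are independent. We distinguish three cases.
\begin{enumerate}
\item Case $|T|=1$: There is no pivot, and $\mathcal F_1(T)=K^T$. By Lemma~\ref{lem:test}$(2)$, no test has a view whose distribution depends on its input. The distribution of the reduced view thus depends on none of the secrets.
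\item Case $|T|=2$: There is one pivot, and $\mathcal F_1(T)=K^T$. Lemma~\ref{lem:test}$(2)$ again applies to all three tests, and $T$ holds only one share of each Shamir scheme. The distribution of the reduced view thus depends only on $s_2$.
\item Case $|T|=3$: We must show that the distribution does not depend on $s_4$.
There are at most two pivots, and $\mathcal F_2(T)=K^T$ by Lemma~\ref{lem:basic}$(3)$. Hence the parts coming from $\mathsf{Sh}_3(s_4)$ and $\mathsf{Test}_3(s_4)$ have distributions that do not depend on $s_4$.

If $T$ has two pivots, then $\mathcal F_1(T)=K^T$, so the distribution of its view in $\mathsf{Test}_2(s'')$ does not depend on $s''$.
If $T$ has one pivot, then the distribution of its share of $\mathsf{Sh}_2(s')$ does not depend on $s'$.
In both cases, the conditional distribution of the reduced view depends only on $s_2$, $s_3$ and one of $s'$, $s''$. Each of $s'$ and $s''$ alone is uniform on $F$ for every value of $s_4$.
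\end{enumerate}
The theorem follows.
\end{proof}

\subsection{Choice of the parameters}
The tags cost $O(h)$ elements of $K$, while an element of $K$ must be large enough to hold $O(hD)$ elements of $F$.
Balancing these two requirements gives the following bound.

\begin{theorem}\label{thm:param}
Let $m$ and $b$ be positive integers with $b\ge\log m+1$ and $m\ge96b$.
There is a $\{2,3,4\}$-threshold scheme for $2^m$ participants and $b$-bit secrets whose shares have at most
\[
m+171\sqrt{bm}\,(\log m)^{3/2}
\]
bits.
\end{theorem}
\begin{proof}
Let $h$ be the largest positive integer with $24h4^hb\le m$; it exists because $m\ge96b$.
Let $D=2^h$ and $w=\lceil m/(bD)\rceil$.
Then $h\le\log m$, so $b\ge h+1$. Moreover, $w\ge24hD$ and $bwD\ge m$.
Theorem~\ref{thm:three} therefore gives a scheme for at least $2^m$ participants with share size
\begin{equation}\label{eq:size}
(D+12h)bw\le(D+12h)\Big(\frac mD+b\Big)=m+bD+\frac{12hm}{D}+12hb .
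\end{equation}
From $bD^2\le m$, we get $bD\le\sqrt{bm}$. From $96b\le m$, we get $12hb\le2h\sqrt{bm}$.
The maximality of $h$ gives $96(h+1)D^2b>m$, and hence
\[
\frac mD<\sqrt{96(h+1)bm}\le14\sqrt{hbm}.
\]
The right-hand side of Equation~\eqref{eq:size} is thus at most $m+(1+168h^{3/2}+2h)\sqrt{bm}\le m+171h^{3/2}\sqrt{bm}$.
\end{proof}

Thresholds above $4$ are not needed for our main result. For larger $k$, we handle them two at a time by the following lemma, which is proved in Appendix~\ref{app:pair}.
For $j=2$, a scheme with the same purpose is the basis of the optimal $3$-threshold construction in~\cite{CCL}.

\begin{lemma}\label{lem:pair}
For all $j\ge2$ and $m,b\ge1$, there is a $\{j,j+1\}$-threshold scheme for $2^m$ participants and $b$-bit secrets whose shares have at most $m+2b$ bits.
\end{lemma}

\subsection{The evolving scheme with the optimal leading constant}
We follow the generation method of~\cite{KNY}, replacing its separate Shamir schemes by the schemes above.
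Fix $k\ge4$ and $\ell\ge1$. For $m\ge0$, let \emph{generation $m$} consist of the $2^m$ participants $t$ with $\lfloor\log t\rfloor=m$, and let
\[
b_m\triangleq\big\lceil3(k-1)\log\big(k(m+1)\big)\big\rceil+\ell .
\]
Since $b_m=O(\log m)$, there is an $m_0\ge1$ such that $m\ge96b_m$ for all $m\ge m_0$. Also, $b_m\ge\log m+1$ for all $m\ge1$.

For each $m$, define a $\{2,\ldots,k\}$-threshold scheme $\Pi_m$ for $2^m$ participants and $b_m$-bit secrets as follows.
If $m<m_0$, use $k-1$ independent Shamir schemes over a sufficiently large field.
If $m\ge m_0$, use Theorem~\ref{thm:param} for the thresholds $2,3,4$, and use Lemma~\ref{lem:pair} independently for each of the $\lceil(k-4)/2\rceil$ pairs $\{5,6\},\{7,8\},\ldots$
When $k$ is odd, the unused secret for threshold $k+1$ is set to zero.

\begin{construction}\label{con:evolving}
Share the secret $s$ by the scheme of Theorem~\ref{thm:base}, and denote its shares by $W_1,W_2,\ldots$
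When generation $m$ begins, generate $W_{km+1},\ldots,W_{km+k}$ and pad each of them to $b_m$ bits.
Run $\Pi_m$ with fresh randomness on the secrets $s_j=W_{km+j}$, $2\le j\le k$.
Each participant of generation $m$ receives $W_{km+1}$ and its own share of $\Pi_m$.
\end{construction}

\begin{theorem}\label{thm:main}
For all $k\ge4$ and $\ell\ge1$, Construction~\ref{con:evolving} is an evolving $k$-threshold scheme for $\ell$-bit secrets with share size
\[
\sigma(t)\le\Big\lfloor\frac{k-1}{2}\Big\rfloor\log t+O\Big(\sqrt{\log t}\,(\log\log t)^2\Big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:base}, each of $W_{km+1},\ldots,W_{km+k}$ has at most $b_m$ bits, so the construction is well defined.
Let $T$ be a set of at most $k$ participants, and let $n_m$ be the number of its members in generation $m$. Define
\[
I\triangleq\{km+j\mid m\ge0,\ 1\le j\le n_m\}.
\]
Since $n_m\le k$ for every $m$, we have $|I|=|T|$.

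By Definition~\ref{def:multi}$(1)$, the shares of $T$ determine $(W_i)_{i\in I}$. If $|T|=k$, these are $k$ shares of the auxiliary scheme, and they determine $s$.

Given all the $W_i$, the schemes $\Pi_m$ are independent. By Definition~\ref{def:multi}$(2)$, the conditional distribution of the shares of $T$ then depends only on $(W_i)_{i\in I}$.
If $|T|<k$, the distribution of $(W_i)_{i\in I}$ is the same for all $s$, and hence so is the distribution of the shares of $T$.

Finally, let $m=\lfloor\log t\rfloor\ge m_0$. By Theorem~\ref{thm:param} and Lemma~\ref{lem:pair},
\[
\sigma(t)\le b_m+m+171\sqrt{b_mm}\,(\log m)^{3/2}+\Big\lceil\frac{k-4}{2}\Big\rceil(m+2b_m).
\]
The stated bound follows from $1+\lceil(k-4)/2\rceil=\lfloor(k-1)/2\rfloor$ and $b_m=O(\log m)$.
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:main} gives the main result.
\begin{corollary}\label{cor:main}
We have $C_4^*=1$, and Construction~\ref{con:evolving} with $k=4$ is optimal.
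For every $k\ge5$, we have $1\le C_k^*\le\lfloor(k-1)/2\rfloor$.
\end{corollary}

\begin{remark}\label{rem:five}
The classification in Table~\ref{tab:cases} does not extend to five participants.
Let $T$ consist of five labels $(y,y^2,0,\ldots,0)$ with distinct values of $y$, and let $T'$ consist of four of them.
Both sets have the pivots $0$ and $1$, and both are $2$-detectable.
Neither is $3$-detectable, because the functions $1,y,\ldots,y^4$ all have degree at most $2$ in the coordinates and span all functions on five points.
The set $T$ has two independent affine dependencies and $T'$ has one, but a degree test certifies only that a dependency exists.
\end{remark}

\section{Conclusions}\label{sec_con}
We have determined the optimal leading constant of evolving $4$-threshold secret sharing.
The pivot scheme certifies the dimension of a coalition's affine span with one share of about $\log t$ bits, and the degree tests account for the degenerate configurations at a cost of lower order.
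Together they give $C_4^*=1$. To first order, a threshold of four therefore requires no longer shares than the codewords of a prefix code for the integers.

Two questions are left open.
The first is the value of $C_k^*$ for $k\ge5$, where the smallest case now satisfies $1\le C_5^*\le2$. By Remark~\ref{rem:five}, an extension of our method would have to count dependencies rather than detect them.
The second concerns the lower-order term for $k=4$. Theorem~\ref{thm:lower} forces only a term of order $\log\log t$, and we do not know whether our term $\sqrt{\log t}\,(\log\log t)^2$ can be reduced to that order.

\appendices
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\begin{proof}
Fix two different secrets.
The first $k-2$ shares have the same distribution under both, so some value $z$ of these shares has the same positive probability under both. For $k=2$, $z$ is empty.
Let $(Z_t)$ and $(Z_t')$ be independent sharings of the two secrets, each conditioned on its first $k-2$ shares being $z$.

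For $t\ge k-1$, the set $\{1,\ldots,k-2,t\}$ has $k-1$ members. Hence $Z_t$ and $Z_t'$ have the same distribution on $\{0,1\}^{\sigma(t)}$, and the Cauchy--Schwarz inequality gives
\[
\Pr(Z_t=Z_t')\ge2^{-\sigma(t)} .
\]
If two of these events occurred together, then $k$ participants would hold the same shares under different secrets. By correctness, this has probability zero.
The probabilities therefore sum to at most $1$.
Since $\sum_t1/t$ diverges, $\sigma(t)\le\log t$ cannot hold for all large $t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}
\begin{proof}
Let $F$ be the field with $2^b$ elements, and let $L$ be its extension of degree $\lceil m/b\rceil+1$.
The trace $\Tr:L\to F$ is $F$-linear and surjective, so its kernel has at least $2^m$ elements. Label the participants by distinct elements of this kernel.
Given $s_j,s_{j+1}\in F$, choose
\[
f(X)=s_{j+1}X^j+c_{j-1}X^{j-1}+\cdots+c_0\in L[X]
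\]
at random subject to $\Tr(c_{j-1})=s_j$, and give $f(x)$ to the participant with label $x$.
A share has $b(\lceil m/b\rceil+1)\le m+2b$ bits. Consider a set $T$ of labels.
\begin{enumerate}
\item Case $|T|\ge j+1$: Interpolation gives $f$, and hence both secrets.
\item Case $|T|=j$: Let $P_T(X)\triangleq\prod_{x\in T}(X-x)$.
The polynomial $f-s_{j+1}P_T$ has degree less than $j$ and agrees with $f$ on $T$, so $T$ can compute it.
Its coefficient of $X^{j-1}$ is $c_{j-1}+s_{j+1}\sum_{x\in T}x$, whose trace is $s_j$. Thus $T$ recovers $s_j$.
For $c\in F$, the translation $f\mapsto f+cP_T$ preserves the shares of $T$ and the trace of $c_{j-1}$, and adds $c$ to $s_{j+1}$. Hence the distribution of the shares does not depend on $s_{j+1}$.
\item Case $|T|\le j-1$: The coefficients $c_0,\ldots,c_{j-2}$ are uniform and independent of the others, so the shares of $T$ are uniform on $L^{|T|}$.
\end{enumerate}
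Both conditions of Definition~\ref{def:multi} hold.
\end{proof}

\end{document}
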